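# A short proof of the propagation of regularity for Monge–Ampère exhaustions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patrizio and Spiro proved that every point near the centre of a smooth Monge–Ampère exhaustion is again such a centre, and they described the boundary of the maximal set of centres. We give a short proof. The variations of the given Monge–Ampère leaves form a frame in which the linearized equation for stationary discs is the scalar Schwarz problem, so the implicit function theorem moves the centre. The proof covers abstract manifolds and finite, smooth and real-analytic regularity, and it loses one derivative fewer than the original.

## 1. The result

Let $n\ge2$ and $k\in\{5,6,\dots,\infty,\omega\}$. Let $M=\{\rho<0\}$ be a bounded domain in $\mathbb R^{2n}$ with a $C^k$ defining function. Let $J$ be an integrable complex structure, of class $C^{k-1}$ up to the boundary, for which $\partial M$ is strongly pseudoconvex. This covers domains in $\mathbb C^n$ and the abstract manifolds of [PS], which are by definition diffeomorphic to a closed ball. Holomorphic charts of $M$ are of class $C^{k-1,\alpha}$ for all $\alpha<1$ [NW], and we measure interior regularity in them.

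A *Monge–Ampère exhaustion of class $C^m$ centred at $x\in M$* is a continuous function $\tau:\overline M\to[0,1]$ with $\tau^{-1}(0)=\{x\}$ and $\tau^{-1}(1)=\partial M$, such that, with $u=\log\tau$:

- $\tau$ is $C^m$ on the blow-up of $\overline M$ at $x$;
- $i\partial\bar\partial\tau>0$, $i\partial\bar\partial u\ge0$ and $(\partial\bar\partial u)^n=0$ on $M\setminus\{x\}$;
- $u=\log|z-x|^2+O(1)$ near $x$.

To describe the boundary of the set of centres we use the following quantity. Let $H$ be the complex tangent bundle of $\partial M$, and let $R^x_\theta$ be the Reeb flow of the contact form $-i\partial u|_{\partial M}$. The *dilatation* of a real-linear map $v\mapsto A(v+\mu\bar v)$ is the matrix $\mu$. Let $\mu_x(\theta,p)$ be the dilatation of $dR^x_\theta|_{H_p}$, and put
$$\delta(x)=\min_{\theta,p}\ \det(I-\mu_x\bar\mu_x).$$

**Theorem.** *Suppose $\overline M$ has a Monge–Ampère exhaustion of class $C^5$ centred at $x_0$. Then $x_0$ has a connected open neighbourhood $U\subset M$ with the following properties.*

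**(a)** *Every $x\in U$ is the centre of a Monge–Ampère exhaustion $\tau_x$. On the blow-up of $U\times\overline M$ along the diagonal, $\tau_x(z)$ is of class $C^{k-2,\alpha}$ for all $\alpha<1$ (of class $C^\infty$ or $C^\omega$ if $k=\infty$ or $\omega$). The function $\frac12\log\tau_x$ is the pluricomplex Green function with pole $x$. Over $U$, the Kobayashi metric has the same regularity off the zero section, and its indicatrices are strongly pseudoconvex.*

**(b)** *No point of $M\cap\partial U$ is the centre of a Monge–Ampère exhaustion, even of class $C^2$.*

**(c)** *The function $\delta$ extends continuously to $M\cap\overline U$, and its zero set is exactly $M\cap\partial U$.*

### Previous results

Lempert [L] showed that every point of a smooth strongly convex domain is a centre. Pang [Pa] treated points near the origin of a strongly pseudoconvex complete circular domain.

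The general result is due to Patrizio and Spiro [PS, Theorems 1.1, 2.8 and 2.9]. They obtain exhaustions of class $C^{k-3,\alpha}$ from one of class $C^k$, $k\ge5$. They describe $\partial U$ by the degeneration of $\det(I-\phi\bar\phi)$, where $\phi$ is the deformation tensor of a normal form. Their proof passes to normal forms, derives a nonlinear evolution equation for the complex structure, and solves it by complex characteristics and real-analytic approximation. I know of no other proof; recent work [Ge] quotes the result from [PS].

### What is new

The main contribution is the proof. It needs no normal forms, deformation of complex structures, approximation, matrix factorization or index theory, and it uses no result of [PS], [L] or [Pa]. It also gains one derivative, proves maximality among all $C^2$ exhaustions, and gives an intrinsic boundary criterion. The determinant criterion of [PS] is deduced at the end.

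Part (a) is proved in §§2–4, and parts (b) and (c) in §5.

Several ideas are borrowed. Stationary discs and their use in constructing Green functions are due to Lempert [L]; we use the conormal formulation of [T]. Monge–Ampère foliations come from [BK], and subharmonicity along their leaves from [BB]. The constant symplectic pairing of linearized solutions was used by Donaldson [D] for another Monge–Ampère problem. That the leaves are discs through the centre is due, in the smooth case, to Patrizio [P]; we include a proof.

## 2. Deforming one disc

Let $X$ be the bundle of $(1,0)$-covectors. It carries the tautological form $\vartheta=\sum\xi_a\,dz_a$ and the form $\Omega=d\vartheta$. Its complex structure $\mathbb J$ is determined by $\Omega(\mathbb J\cdot,\cdot)=i\Omega$, so it is $C^{k-2}$ up to $\partial M$. We extend $J$ and $\mathbb J$ slightly beyond the boundary. Taking real parts of covectors identifies $X$ with an open subset of $\mathbb R^{4n}$. For a domain in $\mathbb C^n$, simply take $X=\mathbb C^{2n}$ and $\mathbb J=i$.

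Let
$$N=\{\lambda\,\partial\rho(p):p\in\partial M,\ \lambda>0\}.$$
Since $-i\partial\rho|_{\partial M}$ is a real contact form, $\vartheta|_N$ is imaginary, and $\Omega|_N$ is imaginary and nondegenerate. In particular $N$ is totally real, of dimension $2n$.

Let $\Delta$ be the unit disc. For a map $w=(f,G):\overline\Delta\to X$, put $\hat w=(f,G/\zeta)$. We call $w$ *stationary* if it is holomorphic, of Hölder class $C^{3/2}$, and
$$f(\Delta)\subset M,\qquad \hat w(\partial\Delta)\subset N,\qquad \langle G,f'\rangle=1 .$$
The last condition is a normalization: by the others, $\langle G,f'\rangle$ is holomorphic and real on $\partial\Delta$, hence constant. It makes $f$ transverse to $\partial M$.

A *Jacobi field* along $w$ is a holomorphic section $Y=(\dot f,\dot G)$ of $w^*TX$, of class $C^{3/2}$, such that $\dot f(0)=0$ and $\hat Y=(\dot f,\dot G/\zeta)$ is tangent to $N$ on $\partial\Delta$. An example is $(0,G)$. For Jacobi fields put
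$$\ell(Y)=\vartheta(\hat Y)=\langle G,\dot f/\zeta\rangle,$$
$$W(Y_1,Y_2)=\Omega(\hat Y_1,\hat Y_2)=\langle\dot G_1,\dot f_2/\zeta\rangle-\langle\dot G_2,\dot f_1/\zeta\rangle .$$
These functions are holomorphic on $\Delta$ and imaginary on $\partial\Delta$. **Hence $\ell$ and $W$ are imaginary constants.**

Call $w$ *regular* if it has Jacobi fields $Y_1,\dots,Y_{2n}$ whose values at $1$ form a real basis of $TN$. The constant matrix $W(Y_a,Y_b)$ is then invertible. Therefore:

**(F)** *The $Y_a(\zeta)$ form a complex basis of $TX$ for each $\zeta\in\overline\Delta\setminus\{0\}$. The $\hat Y_a$ form a real basis of $TN$ along $\partial\Delta$. The vectors $\dot f_a/\zeta$ span $TM$ over $\mathbb C$ everywhere, including at $\zeta=0$.*

From now on $r=k-2-\beta$, with $\beta\in(0,\frac12]$ arbitrary. If $k=\infty$ or $\omega$, then $r=k$.

**Lemma 1.** *Near a regular disc, the stationary discs are uniquely parametrized by $(f(0),f(1))$, which ranges over an open subset of $M\times\partial M$. The parametrization is of class $C^r$ with values in $C^{1+\beta}(\overline\Delta)$.*

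*Proof.* Write $N=P^{-1}(0)$, where $P$ is a $C^{k-1}$ submersion to $\mathbb R^{2n}$ defined near $N$. In terms of real covectors, one can take $P(z,\xi)=\xi/|\xi|-e^{\rho}\,d\rho/|d\rho|$. With $\zeta=\zeta_1+i\zeta_2$, define
$$\mathcal F(w)=\big(\partial_1w+\mathbb J(w)\partial_2w,\ P(\hat w)|_{\partial\Delta}\big).$$
This maps an open subset of $C^{1+\beta}(\overline\Delta)$ to $C^\beta(\overline\Delta)\times C^{1+\beta}(\partial\Delta)$.

The map $\mathcal F$ is of class $C^r$. Indeed, composition with a $C^{m+1}$ function is of class $C^{m,1-\beta}$ from $C^1$ to $C^\beta$, by Taylor's formula and the inequality $\|\cdot\|_{C^\beta}\le C\|\cdot\|_{C^0}^{1-\beta}\|\cdot\|_{C^1}^\beta$. Apply this with $m=k-3$, after differentiating the second component once along the circle. For analytic data, $\mathcal F$ is analytic.

We claim that $Y\mapsto(D\mathcal F(Y),\dot f(0))$ is onto at a regular disc. The first component of $D\mathcal F$ is $2\bar\partial$. Solve the $\bar\partial$-equation near $0$ in a holomorphic chart, with the prescribed $\dot f(0)$, and cut off. This reduces the claim to the case where $\dot f(0)=0$ and the prescribed $\bar\partial Y$ vanishes near $0$.

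Now put $Y=\sum b_aY_a$. By (F), the problem becomes
$$\bar\partial b_a=\gamma_a\in C^\beta(\overline\Delta),\qquad \operatorname{Im}b_a|_{\partial\Delta}=h_a\in C^{1+\beta}(\partial\Delta).$$
The Cauchy–Green and Schwarz integrals solve these scalar problems in $C^{1+\beta}(\overline\Delta)$. This proves the claim.

If $Y$ is in the kernel and $Y(1)=0$, then all the constants $W(Y,Y_a)$ vanish, so $Y=0$. Thus evaluation at $1$ maps the kernel isomorphically onto $TN$. By the implicit function theorem, $\mathcal F^{-1}(0)$ is locally a $C^r$ manifold with coordinates $(f(0),w(1))\in M\times N$.

All these discs satisfy $f(\Delta)\subset M$, by transversality. The normalization selects one positive multiple of $G$, which leaves the coordinates $(f(0),f(1))$.

Finally, the neighbourhood can be taken independent of $\beta$. The discs obtained for $\beta=\frac12$ are regular, as one sees by differentiating the parametrization. Apply the argument at each of them with smaller $\beta$, and use local uniqueness. ∎

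## 3. From discs to exhaustions

A *family at $x$* is a $C^1$ map $p\mapsto w_p=(f_p,G_p)$ from $\partial M$ to $C^{3/2}$, consisting of stationary discs, such that
$$f_p(0)=x,\qquad f_p(1)=p,\qquad \hat w_p(e^{i\theta}\zeta)=\hat w_{R_\theta p}(\zeta),\quad\text{where }R_\theta p=f_p(e^{i\theta}).\tag{1}$$
Then $R_\theta$ is a circle action, generated by $T(p)=if_p'(1)$.

Differentiation in a direction $v\in T_p\partial M$ gives a Jacobi field $Y_v=(\dot f_v,\dot G_v)$ with $\dot f_v(1)=v$. These fields and $(0,G)$ show that **every disc of a family is regular**.

The covectors $G_p(1)$ restrict on $\partial M$ to $i\eta$, where $\eta$ is a contact form with kernel $H$. Evaluating the constants at $\zeta=1$ gives
$$\ell(Y_v)=i\eta(v),\qquad W(Y_v,Y_{v'})=i\,d\eta(v,v').\tag{2}$$

Let $\widehat M_x$ be $\overline M$ with $x$ replaced by its sphere of real directions. We call a family a *fan* if $(t,p)\mapsto f_p(t)$ lifts to a diffeomorphism
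$$\Psi:[0,1]\times\partial M\to\widehat M_x.$$
In a holomorphic chart write $f_p=x+\zeta F_p$. Then $\langle G_p,F_p\rangle(0)=1$. Near $t=0$, the map $\Psi$ is $(t|F_p(t)|,\,F_p(t)/|F_p(t)|)$ in polar coordinates.

**Proposition 2.** *The set $\mathcal C$ of points that have a fan is open, and (a) holds on $\mathcal C$. Moreover, with $u_x=\log\tau_x$,*
$$\tau_x(f_p(\zeta))=|\zeta|^2,\qquad \hat w_p=\partial u_x\circ f_p.\tag{3}$$

*Proof.* **Moving the centre.** Take a fan at $x_*$. By Lemma 1, the map $w\mapsto(f(0),f(1))$ is a local diffeomorphism along this compact set of discs. It is injective on that set, hence on a neighbourhood. Its inverse gives discs $w_{x,p}$ for all $x$ near $x_*$ and all $p\in\partial M$.

The rotations $(f(e^{i\theta}\zeta),e^{-i\theta}G(e^{i\theta}\zeta))$ of these discs are stationary and close to the original fan. So uniqueness gives (1). The lifted maps $\Psi_x$ preserve the boundary and vary continuously in $C^1$, so they remain diffeomorphisms. Thus $\mathcal C$ is open.

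**Joint regularity of the discs.** The field $T_x(p)=if'_{x,p}(1)$ is $C^r$ in $(x,p)$, and so is its flow. Hence
$$\hat w_{x,p}(e^{t+i\theta})=\hat w_{x,R^x_\theta p}(e^t)$$
is $C^r$ in $(x,p,\theta)$, with values in the $C^1$ functions of $t\in[-1,0]$. The Cauchy–Riemann equation converts $t$-derivatives into $\theta$-derivatives, so this map is jointly $C^r$. For $k=\omega$, complexify $\theta$ in the analytic boundary values instead.

For $|\zeta|<1$, Cauchy's formula shows that $w_{x,p}(\zeta)$ is jointly $C^r$. The same holds for its holomorphic difference quotients, such as $F$.

**The exhaustion.** Define $\tau_x(\Psi_x(t,p))=t^2$. By (1), $u(x,z)=\log\tau_x(z)$ equals $\log|\zeta|^2$ at $z=f_{x,p}(\zeta)$. We claim that at this point
$$du=2\operatorname{Re}\frac{\langle G(\zeta),dz\rangle-(1-|\zeta|^2)\langle G(0),dx\rangle}{\zeta}.\tag{4}$$

When only $\zeta$ varies, this follows from $\langle G,f'\rangle=1$. Now vary $(x,p)$ with $\zeta$ fixed, so that the left side is zero. The function $\langle G,\dot f\rangle/\zeta$ is imaginary on $\partial\Delta$. Its only singularity is at most a simple pole at $0$, with residue $a=\langle G(0),\dot x\rangle$. So it equals $a/\zeta-\bar a\zeta+ib$ with $b$ real. Its real part is $(1-|\zeta|^2)\operatorname{Re}(a/\zeta)$, and the right side of (4) is zero too.

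This proves (4), and hence (3). It also shows that $u$ is $C^{r+1}$ off the diagonal.

**The equation.** By (3), $\partial u_x$ is holomorphic along each disc. Hence $f_p'$ lies in the kernel of $\partial\bar\partial u_x$, and $(\partial\bar\partial u_x)^n=0$. In particular $T_x$ is the Reeb field.

By (2), the pull-back of $i\partial\bar\partial u_x$ under $p\mapsto f_p(t)$ is $d\eta$. So $i\partial\bar\partial u_x$ has rank $n-1$ everywhere, and its signature is constant. It is positive on $H$, so it is semipositive everywhere. Since $\partial u_x(f_p')\ne0$,
$$i\partial\bar\partial\tau_x=\tau_x\,(i\partial\bar\partial u_x+i\partial u_x\wedge\bar\partial u_x)>0 .$$

**The blow-up.** Use a chart $z-x=\nu q$ with $q=(1,q_2,\dots,q_n)$, so that $\nu=\zeta F_1$ and $q=F/F_1$. By the fan property, $(x,p,\zeta)\mapsto(x,\nu,q)$ is a $C^r$ submersion at $\zeta=0$. Hence $g=u-\log|\nu|^2=-\log|F_1|^2$ is $C^r$. Formula (4) becomes
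$$dg=2\operatorname{Re}\Big[\Big\langle\frac{G-G(0)}{\zeta}+\bar\zeta G(0),dx\Big\rangle+\frac{\langle G,F\rangle-1}{\zeta F_1}\,d\nu+F_1\langle G,dq\rangle\Big].$$
All coefficients are $C^r$. So $g$ and $\tau=|\nu|^2e^g$ are $C^{r+1}$, and $u_x$ has the required pole.

**Green function and Kobayashi metric.** Let $\psi\le0$ be plurisubharmonic with $\psi\le\log|z-x|^2+O(1)$. The Schwarz lemma for subharmonic functions gives $\psi\circ f_p\le\log|\zeta|^2$, so $\psi\le u_x$. Thus $u_x/2$ is the Green function. In particular the local constructions of $\tau_x$ agree.

The same lemma gives $u_x\circ h\le\log|\zeta|^2$ for every holomorphic disc $h$ in $M$ with $h(0)=x$. Equality holds for $h=f_p$. So the Kobayashi metric satisfies
$$\kappa(x,V)^2=\lim_{t\to0}\tau_x(x+tV)/|t|^2,$$
and it is as regular as $g$. The boundary of the indicatrix is parametrized by $p\mapsto f_p'(0)$. There $\partial\log\kappa^2=G_p(0)$, which pulls back to $i\eta$ by (2). Since $\eta$ is a contact form and $\log\kappa(x,\cdot)$ is plurisubharmonic, the indicatrix is strongly pseudoconvex. ∎

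## 4. From an exhaustion to discs

**Lemma 3.** *A family at $x$ is a fan if $f_p^{-1}(x)=\{0\}$ for all $p$ and*
$$|d\eta(v,v')|\le C\,|\dot f_v(\zeta)/\zeta|\;|\dot f_{v'}(\zeta)/\zeta|\qquad\text{for all }v,v',\zeta.\tag{5}$$

*Proof.* Suppose $d\Psi(a\partial_t+v)=0$.

If $t>0$, then $af'+\dot f_v=0$. Pair with $G$ and take real parts. By (2), $a=0$.

If $t=0$, the radial coordinate gives $a=0$, and $\dot F_v(0)=bF(0)$ with $b$ real. Pairing with $G(0)$ gives $b=i\eta(v)$, so $b=0$.

In both cases $\dot f_v/\zeta$ vanishes at $t$. By (2) and (5), $\eta(v)=0$ and $d\eta(v,\cdot)=0$. Hence $v=0$.

So $\Psi$ is a local diffeomorphism of compact manifolds, preserving boundary and interior. It is therefore a covering. Each point of $\partial M$ has exactly one preimage, so $\Psi$ is a diffeomorphism. ∎

If a family and an exhaustion are related by (3), then $d\eta(v,v')=i\partial\bar\partial u(\dot f_v,\dot f_{v'})$. In that case (5) follows from
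$$\tau\,|\partial\bar\partial u|\le C.\tag{6}$$

**Proposition 4.** *The centre of a Monge–Ampère exhaustion of class $C^5$ has a fan.*

*Proof.* **The flow.** By Hopf's lemma and strong pseudoconvexity, $i\partial\bar\partial\tau>0$ also on $\partial M$. So off the centre there is a unique complex vector field $Z$ with
$$\iota_Z\partial\bar\partial u=0,\qquad \partial u(Z)=1,\qquad \bar\partial u(Z)=0.$$
It has type $(1,0)$, is of class $C^{2,\alpha}$ for all $\alpha<1$, and solves $\sum_a\tau_{a\bar b}Z^a=\tau_{\bar b}$.

By Cartan's formula, the Lie derivatives of $\partial u$ and $\bar\partial u$ along $Z$ and $\bar Z$ vanish. These forms determine $Z$, so $[Z,\bar Z]=0$. Thus $Z$ has a complex flow $\varphi_s$, defined for $\operatorname{Re}s\le0$ and holomorphic in $s$. It preserves $\partial u$, and $u\circ\varphi_s=u+2\operatorname{Re}s$.

**Rescaling.** Take coordinates with the centre at $0$. For $z\ne0$, the function $\tau(tz)$ is $C^5$ in $(t,z)$ and is $O(t^2)$. So $\tau^t(z)=t^{-2}\tau(tz)$ is $C^3$ in $(t,z)$ up to $t=0$. This gives (6), and also $|\partial u|\le C/|z|$.

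Put $h=\tau^0$. The function $c\mapsto\log h(cz)-\log|c|^2$ is bounded and subharmonic on $\mathbb C^*$, hence constant. So $h(cz)=|c|^2h(z)$.

Let $\Gamma$ be the open complex cone where $i\partial\bar\partial h>0$. The linear system for $Z$ shows that $Z(tz)/t$ is $C^1$ up to $t=0$ for $z\in\Gamma$. By Euler's identity it equals $z$ at $t=0$. Hence, on every closed complex subcone of $\Gamma$,
$$Z(z)=z+E(z),\qquad E=O(|z|^2),\qquad DE=o(1)\quad(z\to0).$$

**The leaves close up.** Fix such a subcone and a small $z$ in it. The function $F(s)=e^{-s}\varphi_s(z)$ satisfies $F'=e^{-s}E(e^sF)$. While $F$ stays in a ball $B(z,\varepsilon|z|)$ inside a slightly larger subcone, we have $|F'|\le Ce^{\operatorname{Re}s}|z|^2$. So for small $z$ it stays there on the whole half-strip $\operatorname{Re}s\le0$, $0\le\operatorname{Im}s\le2\pi$.

For real $s\le0$, the difference $S(s)=F(s+2\pi i)-F(s)$ then satisfies $S=O(e^s)$ and $|S'|\le\frac12|S|$. Therefore
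$$|S(0)|\le e^{-s/2}|S(s)|\to0\qquad(s\to-\infty).$$
So $\varphi_{2\pi i}$ fixes all small points of the subcone.

The flow preserves the volume $|\partial u\wedge(\partial\bar\partial u)^{n-1}|$ on the level sets of $\tau$. After dilation by $1/t$, the level set $\{\tau=t^2\}$ and its volume density converge uniformly to $\{h=1\}$ and the corresponding density for $\log h$. That density vanishes off $\Gamma$. So for a large subcone and small $t$, the part of the level set outside the subcone has arbitrarily small volume.

Since $\varphi_{2\pi i}$ commutes with the flow, its fixed points have full measure in $\partial M$. By continuity, $\varphi_{2\pi i}=\mathrm{id}$.

**The fan.** Define $f_p(e^s)=\varphi_s(p)$ and $G_p(\zeta)=\zeta\,\partial u(f_p(\zeta))$. Both are holomorphic on $\Delta\setminus\{0\}$, the second because $\bar Zu_a=0$. Both are bounded near $0$, so they extend across it. They form a family satisfying (3); the $C^1$ dependence on $p$ near $\zeta=0$ follows from Cauchy's formula. By (6) and Lemma 3, this family is a fan. ∎

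Let $U$ be the component of $\mathcal C$ containing $x_0$. Propositions 2 and 4 prove **part (a)**.

## 5. The boundary of $U$

Fix Hermitian metrics on $\overline M$ and $X$, and put
$$K(x)=\max_{\theta,p}\big\|dR^x_\theta|_{H_p}\big\|\ge1 .$$
Let $x_j\in U$ tend to $y\in M$, and write $u_j=u_{x_j}$. We show that whether $y$ is a centre depends only on whether $K(x_j)$ stays bounded. Constants below are independent of $j$, for $j$ large.

We use two standard elliptic estimates. They apply because $\mathbb J$ is $C^3$ and $N$ is totally real and $C^4$.

- **(E1)** Consider holomorphic discs or half-discs in a compact subset of $X$, with flat boundary in a compact subset of $N$. A gradient bound implies a $C^2$ bound on smaller discs or half-discs [MS, Appendix B.4].
- **(E2)** Consider stationary discs bounded in $C^2$, with $\hat w(\partial\Delta)$ in a compact subset of $N$. Their Jacobi fields satisfy the Schauder estimate $\|Y\|_{C^{7/4}}\le C\|Y\|_{C^0}$ [ADN].

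**Lemma 5.** *The discs of the fans at $x_j$ are bounded in $C^2$. Every limit of them is stationary and has $f^{-1}(y)=\{0\}$. Moreover, $|\partial\bar\partial u_j|\le C$ on $\partial M$, and for $v\in T\partial M$,*
$$|Y_v(1)|\le C|v|,\qquad \|Y_v\|_{C^{7/4}}\le CK(x_j)|v|.$$

*Proof.* **Barriers.** Smooth $\tau_{x_0}-1$ near $x_0$ by a regularized maximum. This gives a strictly plurisubharmonic defining function $\sigma\in C^3(\overline M)$. Let $\chi$ be a cut-off function in a chart at $y$, equal to $1$ near $y$. For suitable $A,a>0$,
$$u_j\le\log|z-x_j|^2+C\ \text{ near }y,\qquad A\sigma+\chi\log|z-x_j|^2\le u_j\le a\sigma .\tag{7}$$

The first inequality is the Schwarz lemma on complex lines. The second is the maximum principle on the discs, since its left side is plurisubharmonic for large $A$. For the third, note that $u_j\le-1$ on a fixed ball about $y$. Outside this ball, compare $u_j$ with the harmonic function for the metric $i\partial\bar\partial\sigma$ that has boundary values $-1$ and $0$, and apply Hopf's lemma.

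In particular, $\partial u_j=\lambda_j\partial\sigma$ on $\partial M$, with $a\le\lambda_j\le A$.

**The discs.** For large $B$, the function $\log|\xi|^2+B\sigma$ is plurisubharmonic on $X$ over $\overline M$, because the metric has bounded curvature. So $\sigma+e^{B\sigma}|\xi|^2$ is strictly plurisubharmonic there. By the maximum principle the discs are uniformly bounded.

Suppose their gradients are unbounded. Rescale at points of maximal gradient, using $\hat w$ near the circle. By (E1) we obtain a bounded nonconstant holomorphic map, defined either on $\mathbb C$ or on a half-plane with boundary in $N$.

The strictly plurisubharmonic function excludes the first case. In the second case, (7) gives $\sigma(f(\zeta))\ge a^{-1}\log|\zeta|^2$, so the limit projects into $\partial M$. This projection is constant, because $\sigma$ is strictly plurisubharmonic. What remains is a bounded holomorphic map into one fibre, with boundary values on a real line. It is constant by reflection and Liouville's theorem, a contradiction.

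Now (E1) gives the $C^2$ bound. By (7), every limit satisfies $f(\Delta)\subset M$ and $f^{-1}(y)=\{0\}$.

**The Jacobi fields.** The Reeb field $T$ is now bounded, and $\lambda_j\partial\sigma(T)=i$. On $\partial M$, the form $\partial\bar\partial u_j$ has kernel $\mathbb CT$ and equals $\lambda_j\partial\bar\partial\sigma$ on $H$. So it is bounded there.

For $v\in H$, the equation $d(\lambda_j\partial\sigma)(T,v)=0$ reads
$$d\lambda_j(v)\,\partial\sigma(T)=\lambda_j\,d\partial\sigma(T,v).$$
Hence $d\lambda_j|_H$ is bounded.

The vector $\hat Y_v(e^{i\theta})$ is the derivative of the section $\lambda_j\partial\sigma$ in the direction $dR_\theta v$. So $|Y_v(e^{i\theta})|\le C|dR_\theta v|$ for $v\in H$. The remaining field $\hat Y_T=\partial_\theta\hat w$ is bounded on the circle. These bounds extend to $\overline\Delta$, since $e^{B|\zeta|^2}|Y|^2$ is subharmonic for large $B$. Now apply (E2). ∎

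We need one more observation. Let $u$ be the logarithm of a $C^2$ Monge–Ampère exhaustion, and let $f$ be a holomorphic disc with $u\circ f=\log|\zeta|^2$. Let $V$ be a holomorphic vector field along $f$ with $V(0)=0$.

**(S)** *In any holomorphic chart, the real Hessian $D^2u(V,V)$ is subharmonic in $\zeta\ne0$, and it is bounded above near $0$.*

Indeed, off $0$ it is the locally uniform limit of
$$\varepsilon^{-2}\big(u(f+\varepsilon V)+u(f-\varepsilon V)-2\log|\zeta|^2\big).$$
These functions are subharmonic, and they extend subharmonically across $0$ because they are bounded near it. The maximum principle on a small disc gives the upper bound.

Consequently the Levi form
$$L_u(V)=\tfrac14\big(D^2u(V,V)+D^2u(iV,iV)\big),$$
which is independent of the chart, is at most its maximum on $\partial\Delta$.

**Lemma 6.** *If $K(x_j)$ is bounded, then $y\in\mathcal C$.*

*Proof.* By Lemma 5 and the Arzelà–Ascoli theorem, a subsequence of the maps $p\mapsto w_{x_j,p}$ converges uniformly in $C^{3/2}$ to a map $p\mapsto w_p$.

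Consider the frames formed by $(0,G)$ and the $Y_v$, with $v$ in an orthonormal basis of $T_p\partial M$. They are precompact in $C^{3/2}$, and their limits are still bases of $TN$ at $\zeta=1$. So each $w_p$ is regular. By Lemma 1 the convergence is $C^1$ in $p$, and the limit is a family at $y$.

By (S) and Lemma 5, $L_{u_j}(\dot f_a)\le C$ for the fields of these frames. By (F) and compactness, every unit tangent vector is a combination of the $\dot f_a/\zeta$ with uniformly bounded coefficients. Since $L_{u_j}\ge0$, this gives (6) uniformly in $j$. So (5) passes to the limit, and Lemma 3 applies. ∎

**Lemma 7.** *If $K(x_j)\to\infty$, then $y$ is not the centre of a Monge–Ampère exhaustion of class $C^2$.*

*Proof.* Choose unit vectors $v_j\in H$ realizing $K(x_j)$. By Lemma 5, a subsequence of $Y_{v_j}/K(x_j)$ converges to a Jacobi field $Y=(V,\dot G)$ along a limit disc $w=(f,G)$, with
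$$V\not\equiv0,\qquad Y(1)=0,\qquad \langle G,V\rangle=0 .$$
Suppose that $e^u$ is a $C^2$ exhaustion centred at $y$.

We first show that $w$ and $u$ satisfy (3). Fix $\varepsilon\in(0,1)$. By (7), $u_j\le(1-\varepsilon)u$ on any sufficiently small sphere about $y$, once $j$ is large. The comparison principle extends this inequality to the outside of the sphere. Passing to the limit gives $u\circ f\ge\log|\zeta|^2$, and the Schwarz lemma gives equality.

So $f'$ lies in the kernel of $\partial\bar\partial u$, and $\xi=\partial u(f)-G/\zeta$ is holomorphic on $\Delta\setminus\{0\}$. On $\partial\Delta$ it is a multiple of $\partial\rho$ that annihilates $f'$, so it vanishes there. Since $\log|\xi|^2+B\sigma(f)$ is subharmonic, $\xi\equiv0$.

Now put
$$Q_Y=\operatorname{Re}\big\langle D_V(\partial u)-\dot G/\zeta,\;V\big\rangle=\tfrac12D^2u(V,V)-\operatorname{Re}\langle\dot G,V/\zeta\rangle .$$
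The covector $D_V(\partial u)-\dot G/\zeta$ is independent of the chart, since it is the difference of two tangent vectors to $X$ at $\hat w$ with the same projection. On $\partial\Delta$ both vectors are tangent to $N$. Their difference is then a real multiple of $\partial\rho$, so $Q_Y=0$ on $\partial\Delta$. By (S), $Q_Y\le0$ on $\Delta\setminus\{0\}$.

Fix $\zeta_0\in\Delta\setminus\{0\}$. Choose real $b,c$ such that $m(\zeta)=b+ic\,\frac{1+\zeta}{1-\zeta}$ satisfies $m(\zeta_0)=i$. The function $m$ is real on $\partial\Delta\setminus\{1\}$, and $mY$ is bounded because $Y(1)=0$. So the same argument gives $Q_{mY}\le0$. At $\zeta_0$,
$$2L_u(V)=Q_Y+Q_{mY}\le0,\qquad \partial u(V)=0 .$$
Since $i\partial\bar\partial e^u>0$, it follows that $V(\zeta_0)=0$. Thus $V\equiv0$, a contradiction. ∎

**Proof of (b) and (c).** A point $y\in M\cap\partial U$ does not belong to $\mathcal C$, because $U$ is a component of this open set. By Lemma 6, $K(x)\to\infty$ as $x\to y$ in $U$. Lemma 7 then gives (b).

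The map $dR^x_\theta|_H$ is symplectic. Its singular values for the metric $i\partial\bar\partial u_x|_H$ therefore come in pairs $s_a,s_a^{-1}$, and
$$\det(I-\mu_x\bar\mu_x)=\prod_{a=1}^{n-1}\frac{4}{(s_a+s_a^{-1})^2}.\tag{8}$$
So $\delta$ is positive on $U$, and it is continuous there by §3. By (7), these metrics are uniformly comparable to a fixed one as $x\to y$. Hence $K(x)\to\infty$ gives $\delta(x)\to0$. This proves (c). ∎

**The criterion of [PS].** A normal form at $x$ restricts to a contact diffeomorphism $\Phi_x$ from $\partial M$ onto the boundary of a circular model domain, with $R_\theta^x=\Phi_x^{-1}e^{i\theta}\Phi_x$. On that boundary, the deformation tensor $\phi_x$ is, up to sign, the dilatation of $d\Phi_x^{-1}$ on the contact planes.

Formula (8) applies to any conformally symplectic map after rescaling. So a positive lower bound for $\det(I-\phi_x\bar\phi_x)$ bounds the distortion of $\Phi_x$, and hence that of $R^x_\theta$. By (c), therefore,
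$$\min\det(I-\phi_x\bar\phi_x)\to0\qquad\text{as }x\to y\in M\cap\partial U,$$
for every choice of normal forms. At points of $U$ this minimum is positive. Restricting to a stationary disc through $x_0$ gives the description of $\partial U$ in [PS, Theorem 1.1 and Proposition 5.4].

**Remark.** The intermediate theorem on normal forms, [PS, Theorem 2.7], is bypassed here. For comparison with its derivative count, note that §§2–3 use only $k\ge4$. So when a fan is given in advance, as the radial discs are in a normal form, a complex structure of class $C^m$ with $m\ge3$ yields exhaustions of class $C^{m-1,\alpha}$.

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II*, Comm. Pure Appl. Math. 17 (1964), 35–92.

[BB] E. Bedford, D. Burns, *Holomorphic mapping of annuli in $\mathbb C^n$ and the associated extremal function*, Ann. Scuola Norm. Sup. Pisa 6 (1979), 381–414.

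[BK] E. Bedford, M. Kalka, *Foliations and complex Monge–Ampère equations*, Comm. Pure Appl. Math. 30 (1977), 543–571.

[D] S. K. Donaldson, *Holomorphic discs and the complex Monge–Ampère equation*, J. Symplectic Geom. 1 (2002), 171–196.

[Ge] X. Ge, *Kähler–Finsler rigidity of the Kobayashi metric and the Kähler base of weakly Kähler–Finsler metrics*, arXiv:2610.25890.

[L] L. Lempert, *La métrique de Kobayashi et la représentation des domaines sur la boule*, Bull. Soc. Math. France 109 (1981), 427–474.

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[NW] A. Nijenhuis, W. B. Woolf, *Some integration problems in almost-complex and complex manifolds*, Ann. of Math. 77 (1963), 424–489.

[P] G. Patrizio, *A characterization of complex manifolds biholomorphic to a circular domain*, Math. Z. 189 (1985), 343–363.

[Pa] M.-Y. Pang, *Smoothness of the Kobayashi metric of non-convex domains*, Internat. J. Math. 4 (1993), 953–987.

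[PS] G. Patrizio, A. Spiro, *Propagation of regularity for Monge–Ampère exhaustions and Kobayashi metrics*, Ann. Mat. Pura Appl. 199 (2020), 1293–1336.

[T] A. Tumanov, *Extremal discs and the regularity of CR mappings in higher codimension*, Amer. J. Math. 123 (2001), 445–473.
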